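\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[round]{natbib}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sep}{sep}

\title{Optimal Random Cuts for Explainable $k$-Medians in Every $\ell_p$ Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the price of explainability for $k$-medians in $\ell_p$ is
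$\Theta\big(\log k\cdot\log(1+\min\{p,\log k\})\big)$ for all $p\in[1,\infty]$, with absolute constants. Thus the optimal $O(\log k)$ bound, proved for $\ell_1$ in 2023 by Makarychev and Shan and by Gupta, Pittu, Svensson, and Yuan, holds for every fixed finite $p$. It fails in $\ell_\infty$, where the price is $\Theta(\log k\log\log k)$. For $p>1$, the best previous upper bound was $O(p\log^{1+1/p-1/p^2}k\,\log\log k)$. Our upper bound is attained by a randomized algorithm that looks only at the reference centers.
\end{abstract}

\section{Introduction}

In this paper, we determine the optimal competitive ratio for explainable $k$-medians in every $\ell_p$ norm, up to an absolute constant factor. The model is due to \cite*{dfmr}. A \emph{threshold cut} $(j,\theta)$ divides $\bbR^d$ into the sets $\{x_j\le\theta\}$ and $\{x_j>\theta\}$. A \emph{threshold tree} $\calT$ is a binary tree with such a cut at each internal node. If $\calT$ has $k$ leaves, it divides a data set $X$ (a finite multiset) into clusters $P_1,\dots,P_k$, and we let
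$$
\cost_p(X,\calT)=\sum_{i=1}^k\min_{\hat c\in\bbR^d}\sum_{x\in P_i}\|x-\hat c\|_p .
$$
The \emph{price of explainability} is the supremum, over all $d$ and $X$, of the ratio between the cost of the best such tree and the optimal unconstrained $k$-medians cost. An algorithm is \emph{$\alpha$-competitive} if, given any set $C$ of $k$ reference centers, it outputs a tree of expected cost at most $\alpha\sum_{x\in X}\min_{c\in C}\|x-c\|_p$.

The case $p=1$ is well understood. \cite{dfmr} proved that the price lies between $\Omega(\log k)$ and $O(k)$. \cite{ms21}, \cite*{emn}, and \cite*{gjps} proposed to separate the centers by uniformly random cuts. \cite{ms23} showed that this algorithm, \textsc{RandomCoordinateCut}, is $(2\ln k+2)$-competitive. At the same time, \cite*{gpsy} found its exact ratio $1+H_{k-1}$, where $H_{k-1}$ is a harmonic number, and proved a lower bound of $(1-o(1))\ln k$ for all algorithms.

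To our knowledge, no tight bound was known for any $p>1$. For the Euclidean norm, \cite{ms21} gave an upper bound of $\tilde O(\log^{3/2}k)$ and a lower bound of $\Omega(\log k)$. \cite*{mps} obtained the ratio $O(p\log^{1+1/p-1/p^2}k\,\log\log k)$ for finite $p$, which is $\tilde O(\log^{5/4}k)$ in $\ell_2$.

\medskip
\textbf{Our Results.} We close the gap for the whole range of $p$. All constants hidden in $O$, $\Omega$, and $\Theta$ below are absolute.

\begin{theorem}\label{thm:price}
For all $k\ge2$ and $p\in[1,\infty]$, the price of explainability for $k$-medians in $\ell_p$ is
$$
\Theta\Big(\ln k\cdot\ln\big(1+\min\{p,\ln k\}\big)\Big).
$$
There is a randomized algorithm with this competitive ratio that uses only $p$ and the reference centers.
\end{theorem}

In particular, the price for Euclidean $k$-medians is $\Theta(\log k)$. For $p=1$, our argument gives a short proof of the known bound $1+H_{k-1}$. We do not optimize the constants for $p>1$, and we do not analyze running time.

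The analysis of \cite{ms23} rests on the following fact: the outcome of the competition among the centers on one side of a cut does not depend on when that cut is drawn. For $p>1$, the distribution of cuts is centered at an \emph{anchor} that moves as the cell shrinks. A single cut can then change all later cuts, and the fact is lost. We choose anchors by the exponential mechanism of \cite{mt} from differential privacy, and we let each cut take part in only one such choice. Inserting a cut then multiplies the probability of any future by at most $e$. This gives the ratio $2^{O(p)}\log k$. To get the right dependence on $p$, we add a second kind of cut, chosen by region growing on randomly rescaled coordinates.

\medskip
\textbf{Related Work.} We build on several earlier ideas. The set elimination game and its local competitions are from \cite{ms23}. Exponential clocks appear there and in \cite{gpsy}. Anchors and the density~(\ref{eq:density}) come from \cite{ms21} and \cite{mps}, who place the anchor at a median of the cell. The telescoping sum in Lemma~\ref{lem:anchors} is in the spirit of \cite*{frt}. Lemma~\ref{lem:line} combines the region growing of \cite{seymour} with truncated exponential radii as in \cite{bartal}. Our rescaling is a Poisson version of the max-stable map from $\ell_p$ to $\ell_\infty$; see \cite{andoni}. Our lower bound follows \cite{ms21} in placing two diagonal neighbors next to each of $k$ random grid points. Its new ingredient is a doubly exponential distribution on the grid.

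Bounds that depend on the dimension were given by \cite{lm}, \cite{emn}, and \cite{ch}. The sum of $p$-th powers of $\ell_p$ distances is a different objective; see \cite{gjps} and \cite{kulkarni}. For $p=2$ it is $k$-means, whose price is between $\Omega(k)$ and $O(k\log\log k)$ \citep{gjps,gpsy}.

\section{Set Elimination with Anchors}\label{sec:game}

In this section, we define the algorithm for finite $p$ and describe it as an elimination game. We write $\|\cdot\|$ for $\|\cdot\|_p$ and let $L=1+\ln k$. We assume that the centers $C=\{c^1,\dots,c^k\}$ are distinct and, after scaling, that $C$ has diameter $1$.

Let $\Omega$ be the set of cuts that separate at least two centers, with Lebesgue measure on the thresholds of each coordinate. Let $S(y,z)\subseteq\Omega$ be the set of cuts that separate $y$ from $z$. An \emph{anchor} $m\in C$ defines a finite measure $\mu_m$ on $\Omega$ with density
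\begin{equation}\label{eq:density}
\rho_m(j,\theta)=p\,|\theta-m_j|^{p-1}.
\end{equation}

A \emph{cell} is the set of centers in a leaf of the current tree. To \emph{apply} a cut to a cell means to split the leaf if the cut separates two of its centers, and to leave the tree unchanged otherwise. The algorithm works in phases indexed by $u\in\mathbb Z$. Let
$$
\delta_u=2^{-u}\qquad\text{and}\qquad t_u=16^{-p^2}\delta_u^{-p}.
$$
Divide the time axis $(0,\infty)$ into consecutive intervals $\calI_0,\calI_1,\dots$, closed on the right, of lengths $t_0,t_1,\dots$. Figure~\ref{fig:alg} gives the algorithm. Its sweep stage, defined in Section~\ref{sec:sweep}, takes no clock time and is used only for $p\ge3$. Nothing happens in sufficiently early phases, so the loop is well defined.

\begin{figure}[tb]
\begin{framed}
\noindent\textbf{Input:} $p\in[1,\infty)$ and centers $C$ of diameter $1$.\qquad\textbf{Output:} a threshold tree $\calT$.

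\medskip\noindent
Start with the single cell $C$. Let $m_u=c^1$ for all $u\le0$. For $u=\dots,-1,0,1,\dots$ do the following, using fresh randomness in each cell.
\begin{enumerate}
\item \emph{Sweep stage} (if $p\ge3$). Run the procedure of Section~\ref{sec:sweep} in every cell.
\item \emph{Poisson stage} (if $u\ge0$). For every cell, with its anchor $m_u$, draw a Poisson process $\Pi_u$ of pairs $(s,\omega)\in\calI_u\times\Omega$ with intensity $\rho_{m_u}(\omega)\,ds\,d\omega$. In order of time $s$, apply each cut $\omega$ to all current pieces of the cell.
\item \emph{New anchors} (if $u\ge0$). In every resulting piece, take any center $w$. For $y\in C$, let $\sep(w,y)$ be the number of cuts of $\Pi_u$ in $S(w,y)$. Choose the anchor $m_{u+1}=y$ of the piece with probability proportional to $e^{-\sep(w,y)}$.
\end{enumerate}
Output the tree once every cell has one center.
\end{framed}
\caption{\textsc{AnchoredCut} algorithm}\label{fig:alg}
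\end{figure}

The centers of a piece lie on the same side of every cut of $\Pi_u$, so the choice of $w$ in step~3 does not matter. The new anchor is drawn from all of $C$ and may lie outside the cell. Our main technical result is a bound for a single point.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$. With probability $1$, \textsc{AnchoredCut} outputs a tree $\calT$ with exactly one center in each leaf. Let $\calT(x)$ be the center in the leaf of $x$. For all $x\in\bbR^d$ and $c\in C$,
$$
\E\|\calT(x)-c\|\le O\Big(\ln k\cdot\ln\big(1+\min\{p,\ln k\}\big)\Big)\cdot\|x-c\|.
$$
\end{theorem}

\textbf{Organization.} Section~\ref{sec:reduction} derives the competitive ratio from Theorem~\ref{thm:main}, and Section~\ref{sec:sweep} defines the sweep stage. Sections~\ref{sec:local} and~\ref{sec:insert} develop local competitions and the insertion lemma. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and the lower bound in Section~\ref{sec:lower}. A reader interested only in $p<3$ may skip Sections~\ref{sec:sweep} and~\ref{sec:general}.

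\subsection{Explainable $k$-Medians via the Bound for One Point}\label{sec:reduction}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:price}]
Let $p$ be finite, and let $c(x)$ be the center closest to $x$. Then
$$
\cost_p(X,\calT)\le\sum_{x\in X}\|x-\calT(x)\|\le\sum_{x\in X}\big(\|x-c(x)\|+\|\calT(x)-c(x)\|\big),
$$
and we apply Theorem~\ref{thm:main} to each term. For $p=\infty$, we run the algorithm with $p'=\max\{3,\ln d\}$ and use $\|y\|_\infty\le\|y\|_{p'}\le e\|y\|_\infty$.
\end{proof}

\subsection{The Sweep Stage}\label{sec:sweep}

Let $p\ge3$. We use the parameters
$$
\lambda=6p^2,\qquad\Lambda=\min\{\lambda,L\},\qquad r=\lceil\log_2(2\Lambda)\rceil=O\big(\ln(1+\min\{p,\ln k\})\big).
$$
At the outset, draw one Poisson process of unit intensity on $\{1,\dots,d\}\times(0,\infty)$. Each of its points $(j,\gamma)$ defines a \emph{feature} $f(y)=\gamma^{-1/p}y_j$. A test $f(y)\le\theta$ is a threshold cut. Let
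$$
n(y,\delta)=|\{f:|f(y)|>\delta\}|.
$$
This counts the points in the set $\{(j,\gamma):\gamma<|y_j|^p/\delta^p\}$. These sets are nested and have measure $s=\|y\|^p/\delta^p$. Hence, for $y\neq0$, the count $n(y,\delta)$ is a Poisson process of rate $1$ in the variable $s$.

The following lemma supplies the distribution of a sweep cut.

\begin{lemma}\label{lem:line}
Let $f$ be a feature, $V\subseteq C$, and $J\subset(\min f(V),\max f(V))$ a closed interval of length $\ell>0$. For $c\in V$ and $\theta\in J$, let $V_{c,\theta}$ be the part of $V$ on the same side of the test $f\le\theta$ as $c$. Define the \emph{gain}
$$
g(c,\theta)=\min\big\{\lambda,\ \ln(|V|/|V_{c,\theta}|)\big\}.
$$
There is a distribution of $\theta\in J$, depending only on $f$, $V$, and $J$, such that for all $c\in V$ and all $x$ with $|f(x-c)|\le\ell/(6r\Lambda)$,
$$
\Pr(\text{the test separates $x$ from $c$})\le24r\cdot\frac{|f(x-c)|}{\ell}\cdot\big(\E\,g(c,\theta)+e^{-\lambda}\big).
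$$
\end{lemma}

\begin{proof}
Our distribution will have a density, so ties do not matter. Let $\alpha(\theta)$ be the fraction of $y\in V$ with $f(y)>\theta$. After reflecting the line if necessary, $\alpha\le1/2$ on the right half of $J$. On that half, $h(\theta)=\min\{\lambda,\ln(1/\alpha(\theta))\}$ is nondecreasing, with values in $[\ln2,\Lambda]$. Divide the half into $r$ equal intervals. Since $2^r\ln2>\Lambda$, one of them, $[\theta_0,\theta_1]$, satisfies $h(\theta_1)\le2h_0$, where $h_0=h(\theta_0)$.

Draw $\theta\in[\theta_0,\theta_1]$ with density proportional to $e^{\kappa\theta}$, where $\kappa=3h_0/(\theta_1-\theta_0)=6rh_0/\ell$. Let $F$ be its distribution function and $G=F+1/(e^{3h_0}-1)$. On $[\theta_0,\theta_1]$ we have $G(\theta)=e^{\kappa(\theta-\theta_0)}/(e^{3h_0}-1)$, so $\ln G$ is $\kappa$-Lipschitz on $\bbR$. As $\kappa|f(x-c)|\le1$, the separation probability is
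$$
|G(f(x))-G(f(c))|\le2\kappa|f(x-c)|\,G(f(c))\le12r\,\frac{|f(x-c)|}{\ell}\,\big(h_0F(f(c))+e^{-2h_0}\big).
$$
The last step uses $e^{3h_0}-1\ge h_0e^{2h_0}$.

If $\theta<f(c)$, then $g(c,\theta)=h(\theta)\ge h_0$. Thus $h_0F(f(c))\le\E\,g(c,\theta)$. If $2h_0\ge\lambda$, then $e^{-2h_0}\le e^{-\lambda}$. Otherwise, $e^{-2h_0}\le\alpha\le1/2$ on $[\theta_0,\theta_1]$. Each side of the test then holds at most a $1-e^{-2h_0}$ fraction of $V$, so $g(c,\theta)\ge e^{-2h_0}$. In both cases, $e^{-2h_0}\le\E\,g(c,\theta)+e^{-\lambda}$.
\end{proof}

Each cell carries a \emph{sweep state}, which its pieces inherit. The state consists of the past anchors of the cell, a total gain $g_f$ for each feature, and a set $V$ called the \emph{shadow}. Initially, $g_f=0$ and $V=C$. The shadow contains the centers that no \emph{sweep} cut has separated from the cell. Poisson cuts do not change it. The \emph{width} of $f$ is $\max f(V)-\min f(V)$. Let
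$$
N_f(y,u)=\big|\{u'\le u:\ |f(y-m_{u'})|>\delta_{u'}/16\}\big|.
$$
During phase $u$, a feature $f$ is \emph{retired} if $g_f\ge1$, or if $N_f(y,u)\ge e^\lambda$ for all $y\in V$. A retired feature stays retired.

The sweep stage of phase $u$ repeats the following steps while some feature that is not retired has width greater than $\delta_u$.
\begin{enumerate}
\item Take the first such feature $f$ in a fixed order. Let $a=\min f(V)$ and $b=\max f(V)$. Of the intervals $[a+\delta_u/8,\,a+\delta_u/4]$ and $[b-\delta_u/4,\,b-\delta_u/8]$, let $J$ be one farthest from $f(m_u)$.
\item Draw $\theta\in J$ as in Lemma~\ref{lem:line}, and apply the cut $f\le\theta$ to the cell.
\item In each of the one or two resulting cells, take any center $w$, add $g(w,\theta)$ to $g_f$, and replace $V$ by $V_{w,\theta}$. Continue in each cell separately.
\end{enumerate}

With probability $1$, only finitely many features have width greater than any given $\delta>0$ on $C$. So nothing happens in sufficiently early phases, and by (S1) below every stage ends. Along the cells that contain a given center, we have the following properties.
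\begin{itemize}
\item[(S1)] In phase $u$, a feature that is not retired has width at most $\delta_{u-1}=2\delta_u$. A cut reduces its width by at least $\delta_u/8$, so it is cut at most $8$ times in the phase.
\item[(S2)] Each threshold satisfies $|\theta-f(m_u)|>\delta_u/4$, since the two candidate intervals are more than $\delta_u/2$ apart.
\item[(S3)] We have $g_f\le1+\Lambda$ for all $f$, since one gain is at most $\Lambda$. Also, $\sum_fg_f\le\ln k$, since each gain is at most the decrease in $\ln|V|$.
\end{itemize}

\subsection{Transcripts and Local Competitions}\label{sec:local}

For the analysis, we let the algorithm run forever, even in cells with one center. The \emph{transcript} $\sigma_w$ of a center $w$ records the features and then, in order, all anchors and cuts drawn for the cells that contain $w$. It includes the cuts that do not change the tree. The distributions in the algorithm never refer to which other centers share a cell with $w$. This gives three properties.
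\begin{itemize}
\item[(T1)] The sequence $(\Pi_u,m_{u+1})_{u\ge0}$ in $\sigma_w$ is a Markov chain. It is independent of the features and of the random numbers used to draw the sweep thresholds in $\sigma_w$.
\item[(T2)] Given the part of $\sigma_w$ before $\Pi_u$ and the anchor $m_{u+1}$, the part after $m_{u+1}$ is independent of $\Pi_u$. This is because the sweep state does not record Poisson cuts.
\item[(T3)] The transcripts of two centers agree up to and including the first cut that separates them.
\end{itemize}

From now on, fix $x\in\bbR^d$ and $c\in C$, and let $\eps=\|x-c\|$. We may assume $\eps>0$. For $w\ne c$, let $\tau(w)\ge0$ be the clock time at which $w$ and $c$ are separated. Let $m(s)$ be the anchor of $c$ at time $s$. The analysis uses two random variables,
$$
Q=\max_{w\neq c}\ \tau(w)\,\|w-c\|^p\qquad\text{and}\qquad A=\int_0^\infty\|c-m(s)\|^p\,ds .
$$

The integral of $p|\theta|^{p-1}$ over an interval of length $\ell$ is at least $2(\ell/2)^p$. So for every anchor $m$ and center $w$,
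\begin{equation}\label{eq:mu-lower}
\mu_m(S(c,w))\ge2^{1-p}\|w-c\|^p .
\end{equation}
It follows that $\Pr\big(\tau(w)\|w-c\|^p>2^{1-p}\cdot4^{p-1}z\big)\le e^{-z}$, where $2^{1-p}\cdot4^{p-1}=2^{p-1}$. Thus any two centers are separated with probability $1$, which is the first claim of Theorem~\ref{thm:main}. The union bound gives
\begin{equation}\label{eq:Q}
\E Q\le2^{p-1}\int_0^\infty\min\{1,ke^{-z}\}\,dz=2^{p-1}L .
\end{equation}

We now adapt the game of \cite{ms23}. Here each center is judged on its own transcript.

\begin{definition}
Let $I\subseteq C$ and let $\sigma$ be a sequence of cuts. The \emph{game in $I$ under $\sigma$} starts with all centers of $I$. Each cut eliminates the remaining centers that it separates from $x$, except that it does nothing if it separates all of them from $x$. We say that $w$ \emph{wins} $I$ if $w\in I$ and $w$ is never eliminated in the game in $I$ under $\sigma_w$.
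\end{definition}

\begin{lemma}\label{lem:local}
With probability $1$, for every $I\subseteq C$: (a) if $\calT(x)\in I$, then $\calT(x)$ wins $I$; (b) at most one center wins $I$.
\end{lemma}

\begin{proof}
(a) Let $w=\calT(x)$. The point $x$ follows $w$ down the tree, so the centers remaining in the game in $C$ under $\sigma_w$ are those in the cell $U$ of $w$. We show by induction that the centers remaining in the game in $I$ are $U\cap I$. If the next cut does not separate $w$ from $x$, both games eliminate exactly the centers it separates from $x$. If it does, then it separates all of $U$ from $x$, because $w$ remains. In this case, neither game eliminates a center.

(b) Suppose that $w\ne w'$ both win $I$. By (T3), their games agree through the first cut that separates them. This cut separates exactly one of the two from $x$, and so eliminates it.
\end{proof}

\subsection{Inserting a Cut}\label{sec:insert}

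For $\omega\in S(x,c)$, let $I_\omega$ be the set of centers on the same side of $\omega$ as $x$. For $w\ne c$, let $\calA_w$ be the event that $\calT(x)=w$ and the first cut separating $w$ from $c$ is a Poisson cut. We use the Mecke equation \citep[Theorem~4.1]{lp}: for a Poisson process $\Pi$ with finite nonatomic intensity $\xi$ and a measurable $F\ge0$,
$$
\E\sum_{z\in\Pi}F(z,\Pi)=\int\E F(z,\Pi\cup\{z\})\,\xi(dz).
$$

\begin{lemma}\label{lem:insert}
For every $w\ne c$,
$$
\Pr(\calA_w)\le e\cdot\E\int_{S(x,c)}\ONE\{w\text{ wins }I_\omega\}\int_0^{\tau(w)}\rho_{m(s)}(\omega)\,ds\,d\omega .
$$
For $p=1$, the factor $e$ can be omitted.
\end{lemma}

\begin{proof}
We work with the transcript $\sigma_w$. Fix $u\ge0$, and let $\Gamma=\calI_u\times S(x,c)$. For $z=(s,\omega)\in\Gamma$, let $\Phi_z$ be the event that $w$ wins $I_\omega$ and that no cut before time $s$ separates $w$ from $c$. Suppose that $\calA_w$ occurs and the first separating cut is $z=(s,\omega)\in\Pi_u$. At this cut, $x$ goes with $w$. Hence $z\in\Gamma$ and $w\in I_\omega$, and $\Phi_z$ occurs by Lemma~\ref{lem:local}(a).

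Condition on the part of $\sigma_w$ before $\Pi_u$. Let $P(y\mid\Pi)$ be the probability that $m_{u+1}=y$ given $\Pi_u=\Pi$. Let $\phi(z,\Pi,y)$ be the probability of $\Phi_z$ given $\Pi_u=\Pi$ and $m_{u+1}=y$. We claim that
$$
\phi(z,\Pi\cup\{z\},y)=\phi(z,\Pi,y)\qquad\text{and}\qquad P(y\mid\Pi\cup\{z\})\le e\,P(y\mid\Pi).
$$
The cut $z$ does not come before time $s$, and it eliminates no center of $I_\omega$. By (T2), it does not affect the law of later phases once $y$ is given. This proves the identity. The inequality holds because adding one cut multiplies each weight $e^{-\sep(w,y')}$ by $1$ or $1/e$. Now the Mecke equation gives
\begin{align*}
\E\sum_{z\in\Pi_u\cap\Gamma}\ONE\{\Phi_z\}
&=\int_\Gamma\E\Big[\sum_{y}P(y\mid\Pi_u\cup\{z\})\,\phi(z,\Pi_u,y)\Big]\rho_{m_u}(\omega)\,ds\,d\omega\\
&\le e\int_\Gamma\Pr(\Phi_z)\,\rho_{m_u}(\omega)\,ds\,d\omega .
\end{align*}
Remove the conditioning and sum over $u$. The event $\Phi_z$ implies $s\le\tau(w)$, and before time $\tau(w)$ the anchor of $w$ is $m(s)$ by (T3). This proves the bound. If $p=1$, the anchors do not affect the cuts. Then $\phi$ does not depend on $y$, and the last step holds without the factor $e$.
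\end{proof}

\section{Proof of Main Result}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. In this section, all anchors and sweep states are those of $c$. Let $\calA=\bigcup_w\calA_w$. Let $\calB$ be the event that $\calT(x)\ne c$ and the first cut separating $\calT(x)$ from $c$ is a sweep cut. Then
\begin{equation}\label{eq:split}
\E\|\calT(x)-c\|=\E\big[\|\calT(x)-c\|\,\ONE_\calA\big]+\E\big[\|\calT(x)-c\|\,\ONE_\calB\big],
\end{equation}
and the second term is zero for $p<3$.

\subsection{Special Case: $p=1$}

This case illustrates the method. Here $\rho_m\equiv1$, so $x$ sees the same random process as in \textsc{RandomCoordinateCut}. By Lemmas~\ref{lem:insert} and~\ref{lem:local}(b),
$$
\E\|\calT(x)-c\|\le\E\int_{S(x,c)}\sum_{w\ne c}\ONE\{w\text{ wins }I_\omega\}\,\tau(w)\|w-c\|\,d\omega\le\eps\cdot\E Q .
$$
The coordinates of the centers divide $\Omega$ into finitely many intervals, whose first hitting times in $\sigma_c$ are independent. Each event $\{\tau(w)\|w-c\|\le z\}$ is decreasing in these times and has probability $1-e^{-z}$. Decreasing events of independent variables are positively correlated \citep{harris}, so $\Pr(Q\le z)\ge(1-e^{-z})^{k-1}$. Integrating, we get $\E Q\le H_{k-1}$. This recovers the ratio $1+H_{k-1}$ of \cite{gpsy}.

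\subsection{Accuracy of the Anchors}

For $p>1$, the density of cuts near $c$ grows with the distance from $c$ to its anchor. We show that the anchors approach $c$ quickly.

\begin{lemma}\label{lem:anchors}
We have $\E A=O(p\,4^pL)$.
\end{lemma}

\begin{proof}
Write $D_y=\|y-c\|^p$, and let $\beta=2^{-p-1}$ and $\eta=2^{-2p-2}$. We first show that for some $B=2^{O(p^2)}$ and all $m,y\in C$,
\begin{equation}\label{eq:mu-upper}
\mu_m(S(c,y))\le\eta D_m+BD_y .
\end{equation}
By H\"older's inequality, the left side is at most $p\|y-c\|(\|m-c\|+\|y-c\|)^{p-1}$. Let $\kappa=\eta/(p2^{p-1})$. If $\|y-c\|\le\kappa\|m-c\|$, this is at most $\eta D_m$. Otherwise, it is at most $BD_y$ for $B=p(2/\kappa)^{p-1}$.

Let $Z(t)=\sum_{y\in C}e^{-tD_y}$. This function is nonincreasing, and $1\le Z\le k$. Fix $u\ge0$, condition on $m_u=m$, and write $t=t_u$. Each $\sep(c,y)$ is a Poisson variable with mean $t\mu_m(S(c,y))$. Jensen's inequality for the choice of the next anchor gives
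$$
\beta t\,\E[D_{m_{u+1}}\mid\Pi_u]\le\ln\sum_ye^{\beta tD_y-\sep(c,y)}-\ln\sum_ye^{-\sep(c,y)} .
$$
By (\ref{eq:mu-lower}) and $1-1/e\ge1/2$, we have $\E e^{-\sep(c,y)}\le e^{-2\beta tD_y}$. So the first logarithm has expectation at most $\ln Z(\beta t)$. The second logarithm is a convex function of the vector $(\sep(c,y))_y$. By Jensen's inequality and (\ref{eq:mu-upper}), its expectation is at least
$$
\ln\sum_ye^{-t\mu_m(S(c,y))}\ge\ln Z(Bt)-\eta tD_m .
$$
Let $a_u=t_u\E D_{m_u}$, with no conditioning. Since $\beta t_u=2\eta t_{u+1}$, we have shown that
$$
2\eta\,a_{u+1}\le\eta\,a_u+\ln Z(\beta t_u)-\ln Z(Bt_u).
$$
There is an integer $h=O(p)$ such that $Bt_u\le\beta t_{u+h}$ for all $u$. Hence the differences of logarithms sum to at most $h\ln k$. Summing over $u<n$ gives $\eta\sum_{u=1}^na_u\le\eta a_0+h\ln k$ for every $n$. As $a_0\le1$, we get $\E A=\sum_{u\ge0}a_u\le2+(h/\eta)\ln k$.
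\end{proof}

\subsection{Cost of the Poisson Cuts}

\begin{lemma}\label{lem:poisson}
We have
$$
\E\big[\|\calT(x)-c\|\,\ONE_\calA\big]\le\eps+e\,p\,2^{p-1}\,\eps\,(\E Q)^{1/p}(\E A+\E Q)^{1-1/p}.
$$
\end{lemma}

\begin{proof}
The centers $w$ with $\|w-c\|\le\eps$ contribute at most $\eps$. Every other center has $\tau(w)\le Q/\eps^p$. Let $v_j=|x_j-c_j|$ and
$$
G_j=\int_0^{Q/\eps^p}\big(|c_j-m_j(s)|+v_j\big)^p\,ds,\qquad\text{so that}\qquad\sum_jG_j\le2^{p-1}(A+Q).
$$
For $\omega=(j,\theta)\in S(x,c)$, we have $\rho_{m(s)}(\omega)\le p(|c_j-m_j(s)|+v_j)^{p-1}$. If $\|w-c\|>\eps$, H\"older's inequality in the variable $s$ gives
$$
\|w-c\|\int_0^{\tau(w)}\rho_{m(s)}(\omega)\,ds\le p\,\|w-c\|\,\tau(w)^{1/p}G_j^{1-1/p}\le p\,Q^{1/p}G_j^{1-1/p}.
$$
The right side does not depend on $w$, and at most one center wins $I_\omega$. The cuts of $S(x,c)$ in coordinate $j$ have measure at most $v_j$. So by Lemma~\ref{lem:insert}, these centers contribute at most
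$$
ep\,\E\Big[Q^{1/p}\sum_jv_jG_j^{1-1/p}\Big]\le ep\,\eps\,\E\Big[Q^{1/p}\Big(\sum_jG_j\Big)^{1-1/p}\Big]\le ep\,2^{p-1}\eps\,(\E Q)^{1/p}(\E A+\E Q)^{1-1/p}.
$$
Here we applied H\"older's inequality to the sum over $j$ and then to the expectation.
\end{proof}

For $p<3$, bound~(\ref{eq:Q}) and Lemmas~\ref{lem:anchors} and~\ref{lem:poisson} give $\E\|\calT(x)-c\|=O(L)\,\eps$. This proves Theorem~\ref{thm:main} in that range.

\subsection{General Case}\label{sec:general}

Let $p\ge3$. The two stages now help each other. Sweep cuts remove far centers early, which makes $Q$ small enough to cancel the factors exponential in $p$. Accurate anchors keep sweep cuts away from $c$, which controls the terms $e^{-\lambda}$ from Lemma~\ref{lem:line}. Let $N_f=N_f(c,\infty)$, and define
\begin{align*}
M&=\sum_f\min\{1,e^{-\lambda}N_f\},&
Y&=\max_{w\ne c}\ \sup_{\delta>0}\Big(\frac{\|w-c\|^p}{2\delta^p}-n(w-c,\delta)\Big),\\
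R&=2(L+M+Y),&
\hat\eps&=\sup_{\delta>0}\ \delta\cdot n(x-c,\delta)^{1/p}.
\end{align*}
These variables are nonnegative and depend only on the features and the anchors of $c$. Note that $|f(x-c)|\le\hat\eps$ for every feature $f$.

\begin{lemma}\label{lem:radius}
After the sweep stage of any phase $u\in\mathbb Z$, every center $w$ in the cell of $c$ satisfies $\|w-c\|^p\le\delta_u^pR$.
\end{lemma}

\begin{proof}
Both $w$ and $c$ are in the shadow, so every feature with $|f(w-c)|>\delta_u$ is retired. By (S3), at most $\ln k$ features have $g_f\ge1$. Every other retired feature has $N_f\ge e^\lambda$, and there are at most $M$ of those. Thus $n(w-c,\delta_u)\le L+M$, and the claim follows from the definition of $Y$.
\end{proof}

\begin{lemma}\label{lem:moments}
We have $\E R=O(L)$ and $\E[\hat\eps R]=O(L)\,\eps$.
\end{lemma}

\begin{proof}
Let $\E'$ denote expectation given the anchors of $c$. By (T1), this conditioning does not change the law of the features. Let $\bar M=\E'M$. Then
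$$
\bar M\le e^{-\lambda}\sum_{u\in\mathbb Z}\E'\,n(c-m_u,\delta_u/16)=e^{-\lambda}16^p\sum_{u\in\mathbb Z}\frac{\|c-m_u\|^p}{\delta_u^p}\le e^{-\lambda}16^p\big(1+16^{p^2}A\big).
$$
Lemma~\ref{lem:anchors} gives $\E\bar M=O(p\,2^{4p^2+6p}e^{-6p^2}L)=O(L)$. Given the anchors, $M$ is the sum of a $[0,1]$-valued function over a Poisson process. Its variance is therefore at most its mean, and $\E'M^2\le(1+\bar M)^2$.

Let $\pi(s)$ be a Poisson process of rate $1$. Then $e^{s/2-\pi(s)}$ is a supermartingale that starts at $1$, and $\pi(s)/s$ is a reverse martingale of mean $1$. The maximal inequality gives
$$
\Pr(Y>z)\le ke^{-z}\qquad\text{and}\qquad\Pr\big((\hat\eps/\eps)^p>z\big)\le1/z .
$$
Hence $\E'Y^2=O(L^2)$ and, as $p\ge3$, $\E'\hat\eps^2\le3\eps^2$. So $(\E'R^2)^{1/2}=O(L+\bar M)$. By Cauchy--Schwarz, $\E'R=O(L+\bar M)$ and $\E'[\hat\eps R]=O(L+\bar M)\,\eps$. It remains to average over the anchors.
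\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p\ge3$]
Suppose that $\tau(w)\in\calI_u$. Then $\tau(w)\le2t_u$, and $w$ is in the cell of $c$ after the sweep stage of phase $u$. By Lemma~\ref{lem:radius}, $\tau(w)\|w-c\|^p\le2t_u\delta_u^pR$. Therefore $Q\le2\cdot16^{-p^2}R$. By Lemmas~\ref{lem:anchors}, \ref{lem:poisson}, and~\ref{lem:moments}, the first term of (\ref{eq:split}) is at most
$$
\eps+O\big(p2^p\cdot16^{-p}L^{1/p}\cdot p4^pL^{1-1/p}\big)\,\eps=O(L)\,\eps .
$$
The second term is $O(rL)\,\eps$ by Lemma~\ref{lem:sweep} below.
\end{proof}

\begin{lemma}\label{lem:sweep}
We have $\E\big[\|\calT(x)-c\|\,\ONE_\calB\big]=O(rL)\,\eps$.
\end{lemma}

\begin{proof}
Let $\delta^*=\delta_u$, where $u$ is the first phase in which a sweep cut of $\sigma_c$ separates $x$ from $c$. If there is no such phase, let $\delta^*=0$. On the event $\calB$, the cut that first separates $\calT(x)$ from $c$ also separates $x$ from $c$. Lemma~\ref{lem:radius}, applied to the phase before that cut, gives
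\begin{equation}\label{eq:penalty}
\|\calT(x)-c\|\,\ONE_\calB\le2R^{1/p}\delta^* .
\end{equation}
Let $\E''$ denote expectation given the features and all anchors of $c$. This conditioning fixes $R$ and $\hat\eps$. By (T1), each sweep threshold, given the earlier ones, still has the distribution from Lemma~\ref{lem:line}.

Call a sweep cut on feature $f$ in phase $u$ \emph{exposed} if $|f(c-m_u)|>\delta_u/8$. Let $z_f$ be the final value of $g_f$ plus $e^{-\lambda}$ times the number of exposed cuts on $f$. Consider a phase with $\delta_u\ge48r\Lambda\hat\eps$. In this phase, $|f(x-c)|\le\delta_u/8$ for all $f$, so by (S2) only exposed cuts can separate $x$ from $c$. Moreover, Lemma~\ref{lem:line} applies with $\ell=\delta_u/8$. We multiply its bound by $\delta_u$ and sum over the exposed cuts of all such phases. In all other phases, $\delta_u<48r\Lambda\hat\eps$. Thus,
\begin{equation}\label{eq:delta-star}
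\E''\delta^*\le48r\Lambda\hat\eps+192r\,\E''\sum_f|f(x-c)|\,z_f .
\end{equation}

We now bound the numbers $z_f$. Suppose that $f$ is cut in phase $u$. It is not retired at that moment, so some $y\in V$ has $N_f(y,u)<e^\lambda$. By (S1), $|f(y-c)|\le2\delta_u\le\delta_{u'}/16$ for all $u'\le u-5$. Hence every phase $u'\le u-5$ with an exposed cut on $f$ is counted in $N_f(y,u)$. It follows that at most $e^\lambda+5\le2e^\lambda$ phases have an exposed cut on $f$. The number of these phases is also at most $N_f$. Each has at most $8$ cuts on $f$, so $z_f\le g_f+16\min\{1,e^{-\lambda}N_f\}$. With (S3), this gives
$$
z_f\le18\Lambda\quad\text{for all }f,\qquad\qquad\sum_fz_f\le\ln k+16M\le8R .
$$
At most $(\hat\eps/\delta)^p$ features have $|f(x-c)|>\delta$. Therefore,
\begin{align*}
\sum_f|f(x-c)|\,z_f&=\int_0^\infty\sum_{f:\,|f(x-c)|>\delta}z_f\;d\delta\\
&\le18\int_0^\infty\min\big\{R,\ \Lambda(\hat\eps/\delta)^p\big\}\,d\delta=\frac{18p}{p-1}\,\Lambda^{1/p}R^{1-1/p}\,\hat\eps .
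\end{align*}
We have $\Lambda^{1/p}\le(6p^2)^{1/p}\le4$. Since $\Lambda\le R$, we also have $\Lambda\le4R^{1-1/p}$. So (\ref{eq:delta-star}) gives $\E''\delta^*=O(rR^{1-1/p}\hat\eps)$. By (\ref{eq:penalty}), the expectation in the lemma is $O(r)\,\E[\hat\eps R]$, which is $O(rL)\,\eps$ by Lemma~\ref{lem:moments}.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now prove the lower bound in Theorem~\ref{thm:price}. The price is always at least $1$, so we may assume that $k$ exceeds a large absolute constant. For $p=\infty$, we read $1/p$ as $0$. Let
$$
K=\lfloor(\ln k)/20\rfloor,\qquad q=\min\{2p,K\},\qquad n=\lfloor K\ln q\rfloor,\qquad d=\lceil k^{1/10}\rceil .
$$
Then $K/2\le n\le K\ln K$ and $n=\Omega\big(\ln k\cdot\ln(1+\min\{p,\ln k\})\big)$. We show that the price is at least $n/1200$.

\subsection{Boxes in a Weighted Grid}

Let $\nu$ be the distribution on $\{0,\dots,n\}$ with tails
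$$
F_i=\nu(\{i,\dots,n\})=\exp\big(1-e^{i/K}\big),\qquad0\le i\le n .
$$
We also write $\nu$ for the product distribution on the grid $\{0,\dots,n\}^d$. The \emph{interior} $I^\circ$ of an interval $I=\{a,\dots,b\}$ is obtained by removing $a$ if $a>0$ and removing $b$ if $b<n$. A \emph{box} $B$ is a product of $d$ intervals, and $B^\circ$ is the product of their interiors.

\begin{lemma}\label{lem:boxes}
Every box satisfies $\nu(B^\circ)\le\nu(B)^{1+1/(2K)}$.
\end{lemma}

\begin{proof}
Both sides are products over the coordinates, so it suffices to consider one interval $I=\{a,\dots,b\}$. The function $\psi(z)=z(1+\ln(1/z))$ is increasing on $(0,1]$. Since $e^{i/K}\le K$ for $0\le i\le n$, we have
$$
\nu(i)\ge F_i\big(1-\exp(-e^{i/K}/K)\big)\ge\frac{F_i\,e^{i/K}}{2K}=\frac{\psi(F_i)}{2K}.
$$
Let $z=\nu(I)$. We claim that $2K\,\nu(I\setminus I^\circ)\ge z\ln(1/z)$. If $a>0$, then $2K\nu(a)\ge\psi(F_a)\ge\psi(z)$. If $a=0$ and $b<n$, then $2K\nu(b)\ge F_b\ge1-z\ge z\ln(1/z)$. In the remaining case, $z=1$. Thus $\nu(I^\circ)\le z\big(1+(\ln z)/(2K)\big)\le z^{1+1/(2K)}$.
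\end{proof}

\begin{lemma}\label{lem:centers}
There is a set $C$ of $k$ grid points such that
\begin{itemize}
\item[(a)] any two of them are at $\ell_p$ distance at least $\Delta=n\,d^{1/p}/150$;
\item[(b)] every box $B$ satisfies $|C\cap B|\le2k\nu(B)+k^{1/5}$ and $k\nu(B)\le2|C\cap B|+k^{1/5}$.
\end{itemize}
\end{lemma}

\begin{proof}
Draw $k$ independent points from $\nu$. A coordinate equals $n$ with probability $F_n\ge e^{-q}$. It is at most $n/2$ with probability at least $1-\exp(1-e^{1/4})\ge1/5$. So for two of the points, the expected number of coordinates in which they differ by at least $n/2$ is at least $de^{-q}/5\ge k^{1/20}/5$. By the Chernoff and union bounds, with probability $1-o(1)$ every pair has at least $de^{-q}/10$ such coordinates. Since $q\le2p$, the distance of each pair is then at least $(n/2)(de^{-q}/10)^{1/p}\ge\Delta$.

For a fixed box, $W=|C\cap B|$ is binomial with mean $\bar W=k\nu(B)$. We have $\E2^W\le e^{\bar W}$ and $\E e^{-W}\le e^{-\bar W/2}$. By Markov's inequality, each inequality in (b) fails with probability at most $\exp(-k^{1/5}/2)$. There are at most $(n+1)^{2d}=\exp(o(k^{1/5}))$ boxes, so (b) also holds with probability $1-o(1)$. All these estimates are uniform in $p$.
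\end{proof}

\subsection{Cost of a Threshold Tree}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:price}]
Take $C$ from Lemma~\ref{lem:centers}. For each $c\in C$, the data set $X$ contains $k$ copies of $c$ and the two \emph{neighbors} $c\pm(1,\dots,1)$. The unconstrained cost is at most $2kd^{1/p}$. It suffices to show that every threshold tree with at most $k$ leaves costs at least $k\Delta/4$.

If a leaf contains two points of $C$, their copies cost at least $k\Delta$ by the triangle inequality. So assume that each leaf contains exactly one point of $C$. The grid points that reach a node form a box. Every cut separates two points of $C$ in this box, so it shortens a side of the box for both children. Hence the tree has depth at most $dn$.

Call a node \emph{large} if it contains more than $\sqrt k$ points of $C$. There are at most $\sqrt k$ large nodes at each depth. Consider the nodes that are not large but have a large parent. There are at most $2dn\sqrt k$ of them, and their boxes partition the grid. By Lemma~\ref{lem:centers}(b), each of these boxes has $\nu(B)\le3k^{-1/2}\le k^{-1/3}$. Lemma~\ref{lem:boxes} then gives $\nu(B^\circ)\le k^{-1/(6K)}\nu(B)\le\nu(B)/8$. Applying Lemma~\ref{lem:centers}(b) to the interiors, we get
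$$
\sum_B|C\cap B^\circ|\le\frac k4+2dn\sqrt k\cdot k^{1/5}\le\frac k2 .
$$

Thus at least $k/2$ points $c\in C$ lie in $B\setminus B^\circ$ for their box $B$. For each such $c$, one of its neighbors does not reach the node of $B$. That neighbor ends in the leaf of another point $c'\in C$, at distance at least $\Delta-d^{1/p}\ge\Delta/2$ from it. We choose one such neighbor for each $c$ and pair it with its own copy of $c'$. There are enough copies, since we form at most $k$ pairs. Each pair costs at least $\Delta/2$, whichever center the leaf uses. The total cost is therefore at least $k\Delta/4$.
\end{proof}

\end{document}
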